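\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\RA}{\mathcal{R}_A}
\newcommand{\LUR}{\mathcal{L}_A\cup\mathcal{R}_A}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\Ri}{\mathcal{R}_\infty}

\begin{document}

\title{Supports and components of ada algebras}
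\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Assem, Castonguay, Lanzilotta and Vargas for ada algebras, using only basic Auslander-Reiten theory and tilting theory. One clause of the original statement, that the distinguished components are generalised standard and convex, is false. We give a counterexample, determine exactly when this clause holds, and prove all the others in full. We also recover the relation between simple connectedness and Hochschild cohomology for ada algebras which are not quasi-tilted.
\end{abstract}

\maketitle

\section*{Introduction}

The left part $\LA$ and the right part $\RA$ of the module category of an artin algebra $A$ go back to Happel, Reiten and Smal\o\ \cite{HRS}, who used them to characterise quasi-tilted algebras. Assem, Castonguay, Lanzilotta and Vargas \cite{ACLV} call $A$ an \emph{ada algebra} if $A\oplus DA\in\add(\LUR)$, and a \emph{strict} one if it is moreover not quasi-tilted. Their main result, Theorem A, describes the module category of a strict ada algebra by means of its left and right supports $A_\lambda$ and $A_\rho$. A one-sided version of the class was later studied in \cite{AACV}.

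Our aim is to prove this result by elementary means. It first needs a correction. The theorem in \cite{ACLV} asserts that the components $\Gamma_i$ below are always generalised standard and convex. \emph{This is false}: for the algebra with five simple modules in (\ref{ex}), both properties fail for every family of components satisfying (b). We prove all the other assertions as they stand, and replace this one by the criterion (c). Let $\Sigma$ be the set of indecomposable Ext-projectives in $\add\RA$, and $\Sigma'$ the set of indecomposable Ext-injectives in $\add\LA$.

\begin{thmA}
Let $A$ be a strict ada algebra. Only finitely many Auslander-Reiten components $\Gamma_1,\dots,\Gamma_t$ meet $\Sigma\cup\Sigma'$. Each is directed and contains a right section, and the following hold.
\begin{itemize}
\item[(a)] $\ind A=\ind A_\lambda\cup\ind A_\rho$, and both supports are direct products of tilted algebras.
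\item[(b)] Any other component $\Gamma$ of $\Gamma(\md A)$ is a component of $\Gamma(\md A_\lambda)$ or of $\Gamma(\md A_\rho)$. It is a component
 \begin{itemize}
 \item[(i)] of $\Gamma(\md A_\lambda)$ whenever $\Hom_A(\Gamma,\bigcup_i\Gamma_i)\neq0$;
 \item[(ii)] of $\Gamma(\md A_\rho)$ whenever $\Hom_A(\bigcup_i\Gamma_i,\Gamma)\neq0$.
 \end{itemize}
\item[(c)] $\Gamma_i$ is generalised standard and convex if and only if just finitely many indecomposables lie on paths from $\Gamma_i\cap\Sigma'$ to $\Gamma_i\cap\Sigma$.
\end{itemize}
\end{thmA}

The proof in \cite{ACLV}, the only one we know of, starts from the fact that the supports are products of quasi-tilted algebras \cite{ACT}. It then goes twice through the possible components of such algebras \cite{C,LS}, with the help of the theory of left sections \cite{A} and of reductions to full subcategories and split extensions. We need none of these results. Instead, we show that every block of $A_\rho$ has a module in $\Sigma$ which is a successor of $\Sigma'$, see (\ref{key}). This single fact makes the supports tilted and yields (b)(i). Our family $(\Gamma_i)$ is self-dual, so (b)(ii) requires no further argument. Directedness follows by moving cycles with the Auslander-Reiten translation.

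As an application, we recover the second theorem of \cite{ACLV} for strict algebras, which is the case treated in its proof. As is done there, we quote Le Meur's theorem on tilted algebras \cite{L}. The last assertion fails without strictness, see (\ref{can}).

\begin{thmB}
A strict ada algebra $A$ over an algebraically closed field $k$ is simply connected exactly when $\HH^1(A)=0$. In this case $\HH^\bullet(A)=k$.
\end{thmB}

Section 1 lists the standard facts we use, and section 2 deals with $\Sigma$ over an arbitrary artin algebra. Theorem A is proved in sections 3 and 4, and Theorem B in section 5. All references to \cite{ACLV} are to the arXiv text of February 2011. We have not been able to consult its journal version, nor the text of \cite{AACV}.

\section{Preliminaries}

\subsection{Notation}
Let $A$ be a basic connected artin algebra. Modules are finitely generated right modules, taken up to isomorphism, and $\tau$ is the Auslander-Reiten translation. An \emph{arrow}, a \emph{component} or an \emph{orbit} is an arrow, a connected component or a $\tau$-orbit of the Auslander-Reiten quiver $\Gamma(\md A)$. The \emph{blocks} of an algebra are its connected factors. We use the following facts and their duals, see \cite{ARS,ASS,HR}.

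\begin{itemize}
\item[(F1)] $D\Ext^1_A(Y,X)\cong\overline{\Hom}_A(X,\tau Y)\cong\underline{\Hom}_A(\tau^{-1}X,Y)$. Also, $\id X\le1$ if and only if $\Hom_A(\tau^{-1}X,A)=0$.
\item[(F2)] If $X\ne Y$ are indecomposable and $\Hom_A(X,Y)\ne0$, then there is an arrow $N\to Y$ with $\Hom_A(X,N)\ne0$.
\item[(F3)] If $\id T\le1$ and $\Ext^1_A(T,T)=0$, then the number of distinct indecomposable summands of $T$ is at most the rank of $K_0(A)$. If there is also an exact sequence $0\to T_1\to T_0\to DA\to0$ with $T_0,T_1\in\add T$, then $T$ is called \emph{cotilting}. In this case $\End T$ is connected, and $A$ is tilted if $\End T$ is hereditary.
\end{itemize}

\subsection{Paths}
A \emph{path} is a sequence of non-zero morphisms between indecomposables. We write $X\le Y$ if there is a path from $X$ to $Y$, and put $[X,Y]=\{Z\mid X\le Z\le Y\}$. A \emph{cycle} is a closed path containing a non-isomorphism. An indecomposable is \emph{directed} if it is on no cycle, and a component is directed if all its modules are. A subset of $\ind A$ is \emph{convex} if it contains $[X,Y]$ along with $X$ and $Y$. A component is \emph{generalised standard} if $\rad^\infty$ vanishes between its modules.

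\begin{itemize}
\item[(F4)] If no morphism of a path from $X$ to $Y$ factors through a projective, then $\tau$ turns it into a path from $\tau X$ to $\tau Y$. A cycle is turned into a cycle.
\item[(F5)] If $X\neq Y$ are indecomposable and some morphism $X\to Y$ is not in $\rad^\infty$, then there is a path of arrows from $X$ to $Y$. If $[X,Y]$ is finite, then $\rad^\infty(X,Y)=0$ and $[X,Y]$ lies in one component.
\end{itemize}

Here (F4) expresses that $\tau$ is an equivalence between the stable categories. The second half of (F5) follows from the first and from the nilpotency of the radical of $\End(\bigoplus_{Z\in[X,Y]}Z)$.

A \emph{right section} \cite{A} of a component $\Gamma$ is an acyclic full subquiver $\Delta$, convex in $\Gamma$, such that each successor $X$ of $\Delta$ in $\Gamma$ satisfies $\tau^nX\in\Delta$ for exactly one $n\ge0$.

\subsection{Left and right parts}
The set $\RA$ consists of the indecomposables all of whose successors have injective dimension at most one, and $\LA$ is defined dually. By \cite{HRS}, $A$ is quasi-tilted if and only if $DA\in\add\RA$, if and only if $A\in\add\LA$. We take the following descriptions, which come from \cite{AS}, as definitions:
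\[
\Sigma=\{X\in\RA\mid\tau X\notin\RA\},\qquad
\Sigma'=\{X\in\LA\mid\tau^{-1}X\notin\LA\}.
\]
In particular, $\Sigma$ contains the projectives of $\RA$, and $\Sigma'$ the injectives of $\LA$. As $\RA$ is closed under successors, an orbit meets $\Sigma$ at most once. The same holds for $\Sigma'$.

The \emph{right support} $A_\rho$ is the endomorphism algebra of the sum of the injectives in $\RA$. These have no non-zero morphism to the other indecomposable injectives $I$. Hence $A_\rho$ is a quotient of $A$, and its modules are the $X$ with $\Hom_A(X,I)=0$ for all such $I$. Thus $\RA\subseteq\ind A_\rho$, and the indecomposable injective $A_\rho$-modules are the injective $A$-modules in $\RA$. The \emph{left support} $A_\lambda$ is dual.

\section{The Ext-projectives of the right part}

In this section $A$ need not be ada. We claim no novelty for the statements, which should be compared with \cite{ACT} and \cite{A}, Theorem B and section 6. The proofs are direct, and close in spirit to those of the criteria for tilted algebras in \cite{HR,Liu}.

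\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If $X\to Y$ is an arrow with $X\notin\RA$ and $Y\in\RA$, then $Y\in\Sigma$, and either $X$ is injective or $\tau^{-1}X\in\Sigma$.
\item[(b)] $\RA\setminus\Sigma$ is closed under successors, and {\rm(F4)} applies to every path starting in it. In particular, $\Sigma$ is convex.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $Y$ is not projective, the arrow $\tau Y\to X$ shows that $\tau Y\notin\RA$. If $X$ is not injective, the arrow $Y\to\tau^{-1}X$ shows that $\tau^{-1}X\in\RA$.

(b) Let $X\in\RA\setminus\Sigma$. Then $\id\tau X\le1$, so $\Hom_A(X,A)=0$. A non-zero morphism from $X$ to an indecomposable $Y$ therefore does not factor through a projective. Thus $\tau X\le\tau Y$ and $\tau Y\in\RA$.
\end{proof}

\begin{lem}\label{her}
The set $\Sigma$ is finite and its modules are directed. Their direct sum $T$ satisfies $\Ext^1_A(T,\RA)=0$, and $\End T$ is hereditary.
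\end{lem}

\begin{proof}
We have $\Hom_A(\RA,\tau\Sigma)=0$, so $\Ext^1_A(\Sigma,\RA)=0$, and $\Sigma$ is finite by (F3). Let $Y\in\Sigma$ and let $E\to Y$ be minimal right almost split. Its kernel is $\tau Y$ (possibly zero), so $\rad(T,Y)\cong\Hom_A(T,E)$. By (\ref{basic})(b), an indecomposable summand $N$ of $E$ is either in $\Sigma$ or outside $\RA$, and in the second case $\Hom_A(T,N)=0$. So each indecomposable projective $\End T$-module has a projective radical, that is, $\End T$ is hereditary.

A cycle through $\Sigma$ stays in $\Sigma$ by convexity. This is impossible, since non-zero morphisms between indecomposable projectives over a hereditary algebra are injective.
\end{proof}

Thus $\le$ is a partial order on the finite set $\Sigma$. For a block $B$ of $A_\rho$, we put $\Sigma_B=\Sigma\cap\ind B$.

\begin{prop}\label{block}
If $\Sigma_B\ne\varnothing$, then the sum of its modules is a cotilting $B$-module. Consequently, $B$ is tilted and $\Sigma_B$ lies in one component of $\Gamma(\md A)$.
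\end{prop}

\begin{proof}
Let $X\in\RA$. Choose $f:T_0\to X$ with $T_0\in\add T$ and $\Hom_A(T,f)$ surjective. Its kernel $K$ and image $U$ form an exact sequence
\begin{equation}\tag{$*$}
0\to K\to T_0\to U\to0,
\end{equation}
and $\Ext^1_A(T,K)=0$ because $\Ext^1_A(T,T_0)=0$.

\emph{Step 1: $K\in\add T$.} Suppose that $K$ has an indecomposable summand $K'\notin\Sigma$. Take $Y\in\Sigma$ minimal with $\Hom_A(K',Y)\ne0$, and an arrow $N\to Y$ with $\Hom_A(K',N)\ne0$. Then $N\notin\Sigma$. By (\ref{basic}), $N\notin\RA$ and $N$ is injective or a summand of $\tau T$. Since $\overline{\Hom}_A(K,\tau T)=0$, in both cases every morphism $K\to N$ factors through an injective, hence extends to $T_0$. But $\Hom_A(T_0,N)=0$, a contradiction.

\emph{Step 2: if $Y\in\add\RA$ and $\Hom_A(T,Y)=0$, then $\Hom_A(Y,U)=0$ and $\Ext^1_A(Y,U)=0$.} No summand of $Y$ is in $\Sigma$, so $\Hom_A(Y,T)=0$ by (\ref{basic})(b). Suppose that $\Hom_A(\tau^{-1}Z,Y)\ne0$ for some $Z\in\Sigma$, and take $Z$ minimal. The almost split sequence starting at $Z$ gives an arrow $Z\to N$ with $\Hom_A(N,Y)\ne0$. Then $N\in\RA\setminus\Sigma$, so $\tau N\in\RA$. The arrow $\tau N\to Z$ forces $\tau N\in\Sigma$, against minimality. Hence $\Ext^1_A(Y,T)=0$ by (F1). As also $\id T\le1$, the claim follows on applying $\Hom_A(Y,-)$ to $(*)$.

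\emph{Step 3.} Both $U$ and $X/U$ are in $\add\RA$. We have $\Hom_A(T,X/U)=0$, because $\Hom_A(T,U)=\Hom_A(T,X)$ and $\Ext^1_A(T,U)=0$. By Step 2, $U$ is a summand of $X$, so $U=X$ or $U=0$. This divides $\RA$ into two classes: the modules generated by $T$, and those with $\Hom_A(T,X)=0$. Clearly there is no non-zero morphism from the first class to the second, and by Step 2 there is none in the other direction.

Since $B$ is connected, its indecomposable injectives all lie in one class. This is the first one, since $\Sigma_B\ne\varnothing$. The sequences $(*)$ for these injectives show that the sum of the modules in $\Sigma_B$ is cotilting. Here we use that the minimal injective resolution of a module in $\RA$ lies in $\add\RA$, so is the same over $A$ and over $A_\rho$. By (\ref{her}) and (F3), $B$ is tilted and $\Sigma_B$ is connected by non-zero morphisms. As $\Sigma$ is finite and convex, (F5) gives the last assertion.
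\end{proof}

\section{The supports}

From now on, $A$ is a strict ada algebra. Part (a) of the next lemma, with its proof, is from \cite{ACLV}(2.5).

\begin{lem}\label{ada}
Let $X,Y\in\ind A$.
\begin{itemize}
\item[(a)] If $X\notin\RA$, then $X\in\ind A_\lambda$. If $X\notin\LA$, then $X\in\ind A_\rho$.
\item[(b)] If $X\notin\LA$ and $Y\notin\RA$, then no morphism of a path from $X$ to $Y$ factors through a projective or an injective.
\end{itemize}
\end{lem}

\begin{proof}
(a) An indecomposable projective with a non-zero morphism to $X\notin\RA$ is not in $\RA$, so it is in $\LA$. The second statement is dual.

(b) The set $[X,Y]$ misses $\LUR$, so contains no projective and no injective.
\end{proof}

We come to the main point of the proof.

\begin{prop}\label{key}
For each block $B$ of $A_\rho$, the set $\Sigma_B$ contains a successor of a module in $\Sigma'$.
\end{prop}

\begin{proof}
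As $A$ is strict, $B\neq A$. As $A$ is connected, some indecomposable injective $B$-module $J$ is linked by a non-zero morphism to an indecomposable injective $A$-module $I$ which is not a $B$-module. Since $B$ is a block of $A_\rho$, we have $I\notin\RA$. So the morphism goes from $I$ to $J$, and $I\in\LA$, whence $I\in\Sigma'$.

We may therefore take $X$ maximal among the modules in $\Sigma'\setminus\RA$ with $\Hom_A(X,J)\ne0$. Choose an arrow $X\to Z$ with $\Hom_A(Z,J)\ne0$. If $Z\in\RA$, then $Z\in\Sigma_B$ by (\ref{basic})(a), and we are done.

Otherwise $Z\notin\Sigma'$ by maximality, so $Z\notin\LA$ by the dual of (\ref{basic})(b). Since $Z\notin\RA$, it has a successor $Y$ with $\id Y\ge2$. By (F1), there is an indecomposable projective $P$ with
\[
Z\le Y\le\tau^{-1}Y\le P.
\]
No successor of $Z$ is in $\LA$. Hence $P\in\RA$, so $P\in\Sigma$, and by (\ref{ada})(a) a path from $Z$ to $P$ consists of $A_\rho$-modules. As $\Hom_A(Z,J)\ne0$, they all lie over the block $B$. Thus $P\in\Sigma_B$.
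\end{proof}

\begin{cor}\label{parta}
Statement {\rm(a)} of Theorem A holds.
\end{cor}

\begin{proof}
The equality follows from (\ref{ada})(a) and $\RA\subseteq\ind A_\rho$. The blocks of $A_\rho$ are tilted by (\ref{key}) and (\ref{block}), and those of $A_\lambda$ by duality.
\end{proof}

\section{The Auslander-Reiten components}

Let $\Gamma_1,\dots,\Gamma_t$ be the components meeting the finite set $\Sigma\cup\Sigma'$. We put
\[
\Ri=\{X\in\ind A\mid\tau^nX\in\RA\text{ for all }n\ge0\}
\]
and define $\Li$ dually. A module $X\in\RA$ is either in $\Ri$ or satisfies $\tau^nX\in\Sigma$ for some $n\ge0$.

\begin{lem}\label{inf}
The set $\Ri$ is closed under successors, and is a union of components distinct from the $\Gamma_i$. The dual statement holds for $\Li$.
\end{lem}

\begin{proof}
If $X\in\Ri$ and $X\le Y$, then (\ref{basic})(b) gives $\tau^nX\le\tau^nY$ for all $n\geq0$, so $Y\in\Ri$. An arrow $Y\to X$ with $X\in\Ri$ gives an arrow $\tau X\to Y$, so again $Y\in\Ri$. Thus $\Ri$ is a union of components, and it clearly misses $\Sigma$. Dually, $\Li$ is a union of components, is closed under predecessors and misses $\Sigma'$.

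If $\Li$ met some $\Sigma_B$, it would contain $\Sigma_B$ by (\ref{block}), and then meet $\Sigma'$ by (\ref{key}). So $\Li$ misses $\Sigma$. Dually, $\Ri$ misses $\Sigma'$.
\end{proof}

\begin{cor}\label{partb}
Statement {\rm(b)} of Theorem A holds.
\end{cor}

\begin{proof}
A component consisting of modules over a quotient algebra is a component for that algebra, because its minimal almost split morphisms remain so. Let $\Gamma$ be distinct from the $\Gamma_i$. If it misses $\RA$, it is a component of $\Gamma(\md A_\lambda)$ by (\ref{ada})(a). If it meets $\RA$, then $\Gamma\subseteq\Ri$, since it misses $\Sigma$. In this case it is a component of $\Gamma(\md A_\rho)$, and $\Hom_A(\Gamma,\bigcup_i\Gamma_i)=0$ by (\ref{inf}). This proves the first assertion and (i), and (ii) is dual to (i).
\end{proof}

\begin{lem}\label{orbits}
Every orbit in $\Gamma_i$ meets $\Sigma\cup\Sigma'$.
\end{lem}

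\begin{proof}
Suppose that the orbit of $Y\in\Gamma_i$ misses $\Sigma\cup\Sigma'$. As $\Gamma_i$ is connected, we obtain a contradiction by proving the same for each neighbour $X$ of $Y$.

By (\ref{inf}), the orbit of $Y$ misses $\LUR$, so it contains no projective and no injective. Translating the arrow between $X$ and $Y$, we see that each module in the orbit of $X$ has both an arrow from and an arrow to the orbit of $Y$. It is therefore neither in $\LA$ nor in $\RA$.
\end{proof}

\begin{prop}\label{dir}
Each $\Gamma_i$ is directed and contains a right section.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of modules in $\Gamma_i$ which lie on a cycle in $\ind A$. It misses $\Sigma$ by (\ref{her}). So $\mathcal N\cap\RA$ is closed under $\tau$ by (\ref{basic})(b). It is then contained in $\Ri$, hence empty by (\ref{inf}). Dually, $\mathcal N$ misses $\LA$. Now (\ref{ada})(b) and (F4) show that $\mathcal N$ is closed under $\tau$ and $\tau^{-1}$. By (\ref{orbits}), it is empty.

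The sets $\Gamma_i\cap\Sigma$ and $\Gamma_i\cap\Sigma'$ are acyclic and convex, and each meets an orbit at most once. If the first is non-empty, its successors in $\Gamma_i$ lie in $\RA\setminus\Ri$, so it is a right section. Otherwise, by (\ref{orbits}), each $X\in\Gamma_i$ satisfies $\tau^nX\in\Sigma'$ for some $n\in\mathbb Z$. If $n<0$, then $X\in\LA\setminus\Sigma'$, so $X$ is not a successor of $\Sigma'$ by the dual of (\ref{basic})(b). Thus $\Gamma_i\cap\Sigma'$ is a right section.
\end{proof}

Theorem A is now proved except for (c). Before turning to it, we show that some condition is needed.

\begin{ex}\label{ex}
Over any field, let $A$ be the algebra with radical square zero and quiver
\[
\xymatrix@R=10pt{
 & 2\ar[dl] & & 4\ar@<2pt>[ll]\ar@<-2pt>[ll] & \\
1 & & 3\ar[ll] & & 5\ar[ll]\ar[ul]
}
\]
Write $P_x$, $I_x$, $S_x$ for the projective, injective and simple modules at $x$. Let $C$ be the hereditary quotient with quiver $2\to1\leftarrow3$. Its projectives are $A$-projective.

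The separated quiver shows that an indecomposable which is not a $C$-module has its top in $\add(S_4\oplus S_5)$, hence no non-zero morphism to a $C$-module. Since $\rad P_4=S_2^2$ is a $C$-module, $\ind C\cup\{P_4\}$ is closed under predecessors. Its modules have projective dimension at most one. So $P_1,\dots,P_4$ and $I_1$ are in $\LA$. The isomorphism $A\cong A^{op}$ given by $x\mapsto6-x$ puts $I_2,\dots,I_5$ and $P_5$ in $\RA$. Next, $P_5\notin\LA$, because $S_4\subseteq P_5$ and $\pd S_4=2$. Dually, $I_1\notin\RA$. Thus $A$ is strict ada, $P_5\notin\ind A_\lambda$ and $I_1\notin\ind A_\rho$.

From $\rad P_4=S_2^2$, $I_1/S_1=S_2\oplus S_3$ and $\rad P_5=S_3\oplus S_4$, we obtain arrows
\[
P_4\longleftarrow S_2\longleftarrow I_1\longrightarrow S_3\longrightarrow P_5\longleftarrow S_4 .
\]
The component $\Gamma$ of these modules contains $P_5$ and $I_1$, so it belongs to \emph{every} family satisfying (b).

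Over the Kronecker quotient on the points $2$ and $4$, the module $P_4$ is postprojective and $S_4$ is preinjective. Hence the epimorphism $P_4\to S_4$ lies in $\rad^\infty$, and $\Gamma$ is \emph{not generalised standard}. This epimorphism factors through a regular Kronecker module of length two. That module lies on a cycle, so is outside $\Gamma$ by (\ref{dir}). Hence $\Gamma$ is \emph{not convex}.

The proof of \cite{ACLV}(3.9) treats $\Gamma\setminus\RA$ as part of a single component of $\Gamma(\md A_\lambda)$. Here it meets two of them.
\end{ex}

\begin{lem}\label{pred}
Let $Y\in\Gamma_i$.
\begin{itemize}
\item[(a)] $Y$ has only finitely many predecessors in $\RA$, and they lie in $\Gamma_i$.
\item[(b)] If $Y\notin\RA$ and $\tau^nY\in\Sigma'$ with $n\ge1$, then each predecessor $Z\notin\LA$ of $Y$ satisfies $\tau^mZ\in\Sigma'$ for some $m$ with $1\le m\le n$.
\item[(c)] All but finitely many predecessors of $Y$ outside $\LA$ precede a module in $\Gamma_i\cap\Sigma$.
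\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume $Y\in\RA$, so that $\tau^nY\in\Sigma$ for some $n\ge0$. By (\ref{basic})(b), a path from $Z\in\RA$ to $Y$ can be translated until its source is in $\Sigma$, and this takes at most $n$ steps. So there are finitely many such $Z$, and (F5) puts them in $\Gamma_i$.

(b) By (\ref{ada})(b), a path from $Z$ to $Y$ can be translated until its source enters $\LA$, necessarily at a module of $\Sigma'$. This takes at most $n$ steps.

(c) Let first $Y\notin\RA$. By (\ref{orbits}), either $Y$ precedes a module of $\Sigma$ in its own orbit, or $Y\in\LA$, or (b) applies. The claim follows in each case.

Let now $Y\in\RA$. By (a), it suffices to treat a predecessor $Z\notin\RA$. Let $U$ be the last module outside $\RA$ on a path from $Z$ to $Y$. Using (a) and (\ref{dir}), take $V$ minimal among the predecessors of $Y$ in $\RA$ with $\Hom_A(U,V)\neq0$. By (F2) and minimality, there is an arrow $N\to V$ with $N\notin\RA$. Hence $V\in\Gamma_i\cap\Sigma$, and $Z\le V$.
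\end{proof}

\begin{prop}\label{partc}
Statement {\rm(c)} of Theorem A holds.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the set of modules on paths from $\Gamma_i\cap\Sigma'$ to $\Gamma_i\cap\Sigma$. For $X,Y\in\Gamma_i$, parts (a) and (c) of (\ref{pred}) and their duals show that $[X,Y]\setminus\mathcal W$ is finite. So if $\mathcal W$ is finite, then $\Gamma_i$ is generalised standard and convex by (F5).

Conversely, let $\Gamma_i$ be generalised standard and convex. By (F5), each module of $\mathcal W$ is on a path of arrows $X_0\to\cdots\to X_r$ with $X_0\in\Sigma'$ and $X_r\in\Sigma$. The $X_j$ in $\LUR$ belong to $\Sigma'\cup\Sigma$, by (\ref{basic})(b) and its dual. For $X_j\notin\LUR$, we show by induction on $j$ that $\tau^mX_j\in\Sigma'$ for some $m\ge1$. Such an $X_j$ is not projective, so there is an arrow $\tau X_j\to X_{j-1}$. If $\tau X_j\in\LA$, take $m=1$. If not, then $X_{j-1}\notin\LUR$, and (\ref{pred})(b) applies to $Y=X_{j-1}$ and $Z=\tau X_j$.

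Dually, $\tau^{-n}X_j\in\Sigma$ for some $n\ge1$. So $X_j$ lies on one of the finitely many finite segments of orbits leading from $\Sigma'$ to $\Sigma$. Thus $\mathcal W$ is finite.
\end{proof}

\begin{rem}
The family used in \cite{ACLV} consists only of the $\Gamma_i$ which meet $\Sigma$. Statement (b) holds for it as well. Indeed, let $\Gamma_j$ miss $\Sigma$. Then it misses $\RA$, so is a component of $\Gamma(\md A_\lambda)$. For $X\in\Gamma_i$ and $Y\in\Gamma_j$, the set $[X,Y]$ is finite by (\ref{pred})(c) and the dual of (\ref{pred})(a). Hence $\Hom_A(\Gamma_i,\Gamma_j)=0$ for $i\ne j$.
\end{rem}

\section{Simple connectedness and derivations}

In this section, algebras are finite dimensional over an algebraically closed field $k$. They are triangular, with a fixed complete set of primitive orthogonal idempotents $e_x$. A connected such algebra is \emph{simply connected} if all its presentations have trivial fundamental group. We call a $B$-module \emph{separated} if its part over each block of $B$ is zero or indecomposable. We quote three results.

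\begin{itemize}
\item[(H1)] \cite{H} A one-point extension $C=B[M]$ with $M\neq0$ has an exact sequence
\begin{multline*}
\HH^0(B)\to(\End M)/k\to\HH^1(C)\to\HH^1(B)\to\Ext^1_B(M,M)\\
\to\HH^2(C)\to\HH^2(B)\to\Ext^2_B(M,M)\to\cdots
\end{multline*}
\item[(H2)] \cite{H,L} If $B$ is connected and tilted of type $Q$, then $\HH^i(B)=0$ for $i\ge2$. Moreover $\HH^1(B)=0$ if and only if $Q$ is a tree, and then $B$ is simply connected.
\item[(H3)] \cite{ABCN} If the blocks of $B$ are simply connected and $M$ is separated, then the blocks of $B[M]$ are simply connected.
\end{itemize}

The induction on one-point extensions below is that of \cite{ACLV}. Their analysis of minimal relations is replaced by the following condition on an algebra:
\begin{center}
(D)\quad every diagonalisable derivation vanishing on the $e_x$ is inner.
\end{center}
By triangularity, such an inner derivation has the form $[\sum c_xe_x,-]$ with $c_x\in k$. Both parts of the next lemma are known. For the link between diagonalisable derivations and fundamental groups, see \cite{AP,FGM,L2}.

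\begin{lem}\label{der}
\begin{itemize}
\item[(a)] A simply connected algebra satisfies {\rm(D)}.
\item[(b)] Let $\delta$ be a diagonalisable derivation of $B$, and let $\Ext^1_B(M,M)=0$. There is a diagonalisable $\nabla\in\End_kM$ with $\nabla(mb)=\nabla(m)b+m\delta(b)$ for all $m\in M$, $b\in B$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A derivation as in (D) preserves the radical and its square, by triangularity. So there is a presentation in which each arrow $\alpha$ is an eigenvector, say of eigenvalue $w(\alpha)$. Extend $w$ additively to walks. The paths in a minimal relation have the same eigenvalue, so $w$ is invariant under homotopy and vanishes on closed walks. Hence there are scalars $c_x$ with $w(\alpha)=c_x-c_y$ for each $\alpha:x\to y$. The derivation is then $[\sum c_xe_x,-]$.

(b) The rule $(m',m)b=(m'b+m\delta(b),mb)$ defines a self-extension of $M$. A splitting $m\mapsto(\nabla m,m)$ gives a map $\nabla$ satisfying the identity. If $\delta(b)=\beta b$, then multiplication by $b$ sends the generalised $\alpha$-eigenspace of $\nabla$ into that for $\alpha+\beta$. So the semisimple part of $\nabla$ satisfies the identity too.
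\end{proof}

\begin{proof}[Proof of Theorem B]
The indecomposable projectives outside $\LA$ belong to $\Sigma$. Number them $P_1,\dots,P_s$ compatibly with the order $\le$. Adjoining them one at a time gives algebras $A_\lambda=A_0,A_1,\dots,A_s=A$ with $A_j=A_{j-1}[M_j]$, where $M_j=\rad P_j$. They are triangular by (\ref{parta}). Their projectives are $A$-projective, so extension groups over them agree with those over $A$.

We have $M_j\neq0$, since simple projectives lie in $\LA$. The top $S$ of $P_j$ is injective over $A_j$, and $\id P_j\le1$. Hence, for $i\ge1$, the sequence $0\to M_j\to P_j\to S\to0$ gives
\[
\Ext^i(M_j,M_j)\cong\Ext^{i+1}(S,M_j)=0 .
\]
The indecomposable summands of $M_j$ are directed by (\ref{dir}), so have endomorphism ring $k$. Thus $\HH^0(A_{j-1})\to(\End M_j)/k$ is onto exactly when $M_j$ is separated. By (H1) and (H2), $\HH^i(A)=0$ for $i\ge2$, and
\begin{equation}\tag{$**$}
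\HH^1(A)=0\iff\HH^1(A_\lambda)=0\text{ and all }M_j\text{ are separated.}
\end{equation}
So if $\HH^1(A)=0$, then $\HH^\bullet(A)=k$, and $A$ is simply connected by (H2) and (H3).

Conversely, let $A$ be simply connected, so that $A_s$ satisfies (D). Assume that $A_j$ does, with $j\ge1$. Let $\delta$ be a diagonalisable derivation of $A_{j-1}$ vanishing on the $e_x$. Together with any $\nabla$ on $M_j$ as in (\ref{der})(b), it defines such a derivation of $A_j$, which must be inner. Restricting, we see that $A_{j-1}$ satisfies (D). Now take $\delta=0$ and let $\nabla$ be a projection onto an indecomposable summand. Being inner, $\nabla$ acts as a scalar over each block of $A_{j-1}$, so $M_j$ is separated. By induction, all $M_j$ are separated and $A_\lambda$ satisfies (D).

Let $T'$ be the sum of the modules in $\Sigma'$. By the duals of (\ref{her}), (\ref{block}) and (\ref{key}), it is a tilting $A_\lambda$-module and $H=\End T'$ is a path algebra $kQ$. By tilting theory, $\Ext^1_H(T',T')=0$, and $H$ and $A_\lambda^{op}$ are each other's centralisers in $\End_kT'$.

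Suppose that the underlying graph of $Q$ has a cycle. Let $\delta$ be the derivation of $H$ which fixes one arrow of this cycle and kills the points and all other arrows. It is diagonalisable and not inner. Applying (\ref{der})(b) to each left $H$-module $T'e_x$, we get a diagonalisable $\nabla\in\End_kT'$ commuting with the $e_x$, such that $[\nabla,h]=\delta(h)$ for $h\in H$. The diagonalisable derivation $[\nabla,-]$ preserves $H$, hence also its centraliser $A_\lambda^{op}$. By (D), there is $a\in A_\lambda^{op}$ such that $\nabla-a$ centralises $A_\lambda^{op}$. Then $\nabla-a\in H$ and $\delta=[\nabla-a,-]$ is inner, a contradiction. So $Q$ is a disjoint union of trees, and $\HH^1(A)=0$ by (H2) and $(**)$.
\end{proof}

\begin{rem}\label{can}
In \cite{ACLV}, Theorem B is stated for all ada algebras, but its last assertion needs strictness. A canonical algebra $C$ of type $(2,2,2,2)$ is quasi-tilted, hence ada. It is the one-point extension of a hereditary algebra of type $\widetilde{\mathbb D}_4$ by a simple homogeneous module $M$. As $\End M$ and $\Ext^1(M,M)$ are one-dimensional, (H1) gives $\HH^1(C)=0$ and $\HH^2(C)=k$. We do not discuss the first assertion for quasi-tilted algebras.
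\end{rem}

\end{document}
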